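# THE CLOSED GRAPH THEOREM FOR COMPLETIONS, OPERATOR SPACES AND TENSOR PRODUCTS

Claude

*Autonomous unpublished manuscript*

## Introduction

In 1955 A. Grothendieck proved in [10] that for every linear map $T:X\to F$ from an ultrabornological space $X$ into an (LF)-space $F$,

$$\text{the graph of }T\text{ is closed}\quad\Longrightarrow\quad T\text{ is continuous}.\tag{A}$$

Let us say that $F$ has the *closed graph property* if (A) holds for all ultrabornological $X$. Grothendieck conjectured that this property holds throughout some class which contains the Banach spaces and is stable under

$$\text{closed subspaces, Hausdorff quotients, countable products, countable direct sums}.\tag{B}$$

W. Słowikowski [18], D. A. Raikov [16] and M. De Wilde [6] confirmed the conjecture, and De Wilde's webbed spaces became its standard solution. Related classes are the Suslin and $K$-Suslin spaces of L. Schwartz [17] and A. Martineau [12], and the quasi-Suslin and quasi-(LB)-spaces of M. Valdivia [21], [22].

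The list (B) omits several operations that are in equally constant use:

$$\widehat E,\qquad E'_b,\qquad L_b(E,F),\qquad E\widehat\otimes_\pi F,\qquad E\widehat\otimes_\varepsilon F.\tag{C}$$

Does (A) survive when these are added and iterated? This is the problem we solve. The formulation with (C) is ours, and we do not attribute it to Grothendieck. The closest earlier results are the following.

1) De Wilde [6] constructs webs on duals, operator spaces and tensor products under extra hypotheses, for example that one of the spaces is a countable inductive limit of metrizable spaces. The resulting spaces need not satisfy these hypotheses, so the constructions cannot be iterated freely.

2) B. Cascales and J. Orihuela [5] introduced a class $\mathfrak G$ that is stable under (B) and completion. J. C. Ferrando, S. Gabriyelyan and J. Kąkol [7] studied spaces in this class whose bounded sets are also indexed by $\mathbb N^{\mathbb N}$. The main subjects of these works are compactness and metrizability.

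3) Recent examples show that completion leads out of the classical classes. The local completion of an (LF)-space need not be an (LF)-space (J. Bonet and S.-A. Wegner [3]). A regular (LB)-space need not be complete (J. Wengenroth [23]). The completion of an (LF)-space need not be bornological [24].

As far as we know, (A) was not known even when $F$ is the completion of an (LF)-space.

Our main result, Theorem 3.3, gives a class $\mathfrak K$ that contains all Fréchet spaces, is stable under (B) and (C), and consists of spaces with the closed graph property. The only restriction is that in $L_b(E,F)$ the space $F$ must be locally complete; in particular, $L_b(E,\widehat F)$ is always allowed. We do not know whether this restriction can be removed. We also obtain a closed symmetric monoidal category of locally convex spaces in which (A) holds between any two objects.

Webs cannot give this result. In Section 4 we construct an (LF)-space $E$ with

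$$\widehat E=C_k(\mathbb N^{\mathbb N}),\tag{D}$$

and this space is neither webbed nor quasi-Suslin. The obstacle is that all these theories use the fixed index space $\mathbb N^{\mathbb N}$. We allow an arbitrary second countable index space. This is enough for the category argument, and it survives passage to monotone maps (Theorem 1.1), which is what controls duals and operator spaces.

Several ingredients have precedents. The series argument in Theorem 3.1 is that of Banach and De Wilde. Coverings indexed by arbitrary subsets of $\mathbb N^{\mathbb N}$ were used by Orihuela [14], and variants of quasi-(LB)-spaces of this kind have been considered, so we claim no priority for Theorem 3.1 as an abstract statement. Topologies on directed sets that relate convergence to boundedness come from Tukey theory [9], [19]. Theorem 1.1 is modelled on E. Michael's theorem on function spaces [13]. The contribution of this paper is the stability theory, its consequences for (A), and the representation (D).

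## Agreements and Notations

All locally convex spaces (LCS) are Hausdorff, over $\mathbb K=\mathbb R$ or $\mathbb C$. For standard facts we refer to [15]. To an LCS $E$ we attach three directed sets:

- $\mathcal S(E)$, the continuous seminorms with the pointwise order;
- $\mathcal B(E)$, the bounded subsets ordered by inclusion;
- $\mathcal P(E)$, the precompact subsets ordered by inclusion.

A subset of a directed set is *majorized* if it has an upper bound. We put $\sup\varnothing=0$.

The completion of $E$ is $\widehat E$. By $L_b(E,F)$, $L_c(E,F)$ and $L_s(E,F)$ we denote the space of continuous linear maps with the topology of uniform convergence on bounded, precompact and finite sets respectively. The space of continuous maps $M\to F$ with the compact-open topology is $C_k(M,F)$, and $C_k(M)=C_k(M,\mathbb K)$.

A sequence $(x_k)$ in $E$ is *completing* if $\sum c_kx_k$ converges in $E$ for every $c\in\ell_1$. Such a sequence is bounded. The space $E$ is *locally complete* if every bounded sequence is completing; this is one of the usual equivalent definitions.

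Auxiliary topologies need not satisfy any separation axiom. If $\psi$ maps a set $Q$ into a second countable space, the topology *induced by* $\psi$ is second countable, and $q_k\to q$ in it means that $\psi(q_k)\to\psi(q)$.

## 1. Countably determined directed sets

### 1.1. Definition and examples

- A directed set $P$ is *countably determined* if it carries a second countable topology in which every convergent sequence is majorized. Such a topology is called *determining*.

**Example 1.1.** The usual topologies of $\mathbb N$ and $\mathbb R_+=[0,\infty)$ are determining.

**Example 1.2.** The set $\mathcal K(M)$ of compact subsets of a separable metrizable space $M$ is countably determined.

*Proof.* Take the topology generated by the sets $\{K:K\subseteq O\}$, where $O$ is a finite union of members of a countable base of $M$. If $K_k\to K$, then every open set containing $K$ contains almost all $K_k$. Hence $K\cup\bigcup_kK_k$ is compact. ∎

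**Properties of countably determined directed sets:**

$1^\circ$. *If $P$ is countably determined and $\varphi:P\to Q$ is monotone with cofinal range, then $Q$ is countably determined.*

$2^\circ$. *A countable product of countably determined directed sets is countably determined.*

*Proof.* 1. Choose $\psi:Q\to P$ with $q\le\varphi(\psi(q))$, and give $Q$ the topology induced by $\psi$. If $q_k\to q$, then $(\psi(q_k))$ has an upper bound $p$, and $q_k\le\varphi(p)$ for all $k$.

2. In the product topology a convergent sequence is majorized in each coordinate. ∎

### 1.2. Monotone maps

Denote by $\operatorname{Mon}(P,Q)$ the set of monotone maps from $P$ to $Q$.

**Theorem 1.1.** *If $P$ and $Q$ are countably determined, then $\operatorname{Mon}(P,Q)$ carries a second countable topology such that*

$$f_k\to f\quad\Longrightarrow\quad\text{for each }p\in P\text{ the sequence }(f_k(p))_k\text{ is majorized in }Q.\tag{1.1}$$

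*Proof.* 1. Let $\mathcal U$ and $\{D_i:i\in\mathbb N\}$ be countable bases of determining topologies on $P$ and $Q$. Put

$$D_i^{\downarrow}=\{q\in Q:\ q\le q'\text{ for some }q'\in D_i\}.$$

Give $\operatorname{Mon}(P,Q)$ the topology generated by the countably many sets

$$W(U,i)=\{f:\ f(U)\subseteq D_i^{\downarrow}\},\qquad U\in\mathcal U,\ i\in\mathbb N.$$

2. Suppose that $f_k\to f$, and fix $p\in P$. Let $U_1\supseteq U_2\supseteq\dots$ be members of $\mathcal U$ forming a base at $p$. Call $i$ *bad* if $f\notin W(U_i,i)$. For a bad $i$ choose $p_i\in U_i$ with $f(p_i)\notin D_i^{\downarrow}$. For the other $i$ put $p_i=p$.

Then $p_i\to p$, so $(p_i)$ has an upper bound $p'$. Put $q=f(p')$. If $q\in D_i$, then $f(p_i)\le q$ gives $f(p_i)\in D_i^{\downarrow}$, so $i$ is not bad. Thus $f\in W(U_i,i)$. Since $p\in U_i$, we obtain

$$q\in D_i\quad\Longrightarrow\quad f_k(p)\in D_i^{\downarrow}\ \text{ for almost all }k.\tag{1.2}$$

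3. Let $D_{i_1}\supseteq D_{i_2}\supseteq\dots$ be a base at $q$. By (1.2), for all large $k$ there are $r(k)\in\mathbb N$ and $q_k\in D_{i_{r(k)}}$ such that $f_k(p)\le q_k$ and $r(k)\to\infty$. The sequence $(q_k)$ converges to $q$, so it is majorized. Hence so is $(f_k(p))$. ∎

## 2. Countably determined spaces

### 2.1. Bounded sets and stability

- An LCS $E$ is *countably determined* if the directed set $\mathcal S(E)$ is countably determined.

**Theorem 2.1.** *If $E$ is countably determined, then so is the directed set $\mathcal B(E)$.*

*Proof.* For $B\in\mathcal B(E)$ put $f_B(p)=\sup_{x\in B}p(x)$. Then $f_B\in\operatorname{Mon}(\mathcal S(E),\mathbb R_+)$. Give $\mathcal B(E)$ the topology induced by $B\mapsto f_B$ from the topology of Theorem 1.1. If $B_k\to B$, then $\sup_kf_{B_k}(p)<\infty$ for every $p$ by (1.1). This means that $\bigcup_kB_k$ is bounded. ∎

We write $E_{\rm bor}$ for $E$ with the topology of all seminorms that are bounded on bounded sets. We write $E\otimes_bF$ for $E\otimes F$ with the topology of all seminorms that are bounded on the sets $\{x\otimes y:x\in B,\ y\in C\}$, where $B$ and $C$ are bounded.

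**Properties of countably determined spaces.** *Let $E$, $F$ and $E_n$ $(n\in\mathbb N)$ be countably determined. Then the following spaces are countably determined:*

$1^\circ$. *every metrizable LCS;*

$2^\circ$. *every subspace of $E$, every Hausdorff quotient of $E$, and $\widehat E$;*

$3^\circ$. *$\prod_nE_n$ and $\bigoplus_nE_n$;*

$4^\circ$. *$E\otimes_\pi F$ and $E\otimes_\varepsilon F$;*

$5^\circ$. *$L_b(E,F)$, and in particular $E'_b$;*

$6^\circ$. *$C_k(M,F)$ for every separable metrizable $M$;*

$7^\circ$. *$E_{\rm bor}$ and $E\otimes_bF$.*

*Proof.* In cases 1–6 we give a monotone map with cofinal range from a countably determined directed set into the seminorms of the space in question. The properties of Section 1.1 then apply.

1. Use $n\mapsto np_n$, where $p_1\le p_2\le\dots$ define the topology.

2. Send $p\in\mathcal S(E)$ to its restriction, its quotient seminorm, or its continuous extension.

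3. For the direct sum, send $(p_n)\in\prod_n\mathcal S(E_n)$ to the seminorm $\sum_np_n(x_n)$. For the product, send $(m,(p_n))\in\mathbb N\times\prod_n\mathcal S(E_n)$ to $\sum_{n\le m}p_n(x_n)$.

4. Send $(p,q)\in\mathcal S(E)\times\mathcal S(F)$ to $p\otimes_\pi q$ or to $p\otimes_\varepsilon q$.

5. Send $(B,q)\in\mathcal B(E)\times\mathcal S(F)$ to the seminorm $T\mapsto\sup_{x\in B}q(Tx)$, and use Theorem 2.1.

6. Use the same formula on $\mathcal K(M)\times\mathcal S(F)$, and Example 1.2.

7. A seminorm $r\in\mathcal S(E\otimes_bF)$ defines an element of $\operatorname{Mon}(\mathcal B(E)\times\mathcal B(F),\mathbb R_+)$, namely

$$(B,C)\mapsto\sup\{r(x\otimes y):x\in B,\ y\in C\}.$$

Give $\mathcal S(E\otimes_bF)$ the induced topology. If $r_k\to r$, then by (1.1) the function $\sup_kr_k$ is bounded on each set $\{x\otimes y:x\in B,\ y\in C\}$. So it is finite on $E\otimes F$ and belongs to $\mathcal S(E\otimes_bF)$. Finally, $E_{\rm bor}=E\otimes_b\mathbb K$. ∎

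### 2.2. Separable spaces and precompact convergence

A regular space is an *$\aleph_0$-space* if it has a countable family $\mathcal N$ of subsets with the following property: whenever a compact set $K$ lies in an open set $O$, there is $N\in\mathcal N$ with $K\subseteq N\subseteq O$. We use two results of Michael [13]. Every subspace of an $\aleph_0$-space is separable. If $X$ and $Y$ are $\aleph_0$-spaces, then so is $C_k(X,Y)$.

**Theorem 2.2.** *Let $E$ and $F$ be countably determined, and let $E$ be separable. Then*

(a) *$\mathcal P(E)$ and $L_c(E,F)$ are countably determined;*

(b) *$E$ is an $\aleph_0$-space, so all its subspaces are separable;*

(c) *if $F$ is separable, then so is $L_c(E,F)$.*

Fix a dense sequence $(s_i)$ in $E$ and a countable base $\mathcal D$ of a determining topology on $\mathcal S(E)$. Put

$$S_n=\{s_1,\dots,s_n\},\qquad U_D=\{x\in E:\ p(x)\le1\text{ for all }p\in D\}\quad(D\in\mathcal D).$$

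The theorem rests on the following lemma.

**Lemma 2.3.** *For $K\in\mathcal P(E)$ and $p\in\mathcal S(E)$ there are $n\in\mathbb N$ and $D\in\mathcal D$ with $p\in D$ and $K\subseteq S_n+U_D$.*

*Proof.* Suppose not, and let $D_1\supseteq D_2\supseteq\dots$ be members of $\mathcal D$ forming a base at $p$. Choose $x_n\in K\setminus(S_n+U_{D_n})$. For each $i\le n$ choose $p_{n,i}\in D_n$ with $p_{n,i}(x_n-s_i)>1$.

Listed row by row, the $p_{n,i}$ converge to $p$, so they have an upper bound $q\in\mathcal S(E)$. Since $K$ is precompact, $K\subseteq S_m+\{q\le1\}$ for some $m$. But $q(x_m-s_i)>1$ for all $i\le m$, a contradiction. ∎

*Proof of Theorem 2.2.* 1. Give $\mathcal P(E)$ the topology generated by the sets $\{K:K\subseteq S_n+U_D\}$. Let $K_k\to K$ and $p\in\mathcal S(E)$. By the lemma, almost all $K_k$ lie in one set $S_n+\{p\le1\}$, and the remaining ones are precompact. Since $p$ is arbitrary, $\bigcup_kK_k$ is precompact. So $\mathcal P(E)$ is countably determined, and $L_c(E,F)$ is treated as in $5^\circ$ above.

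2. Let a compact set $K$ lie in an open set $O$. Choose $p$ with $K+\{p\le2\}\subseteq O$, and apply the lemma. The sets $s_i+U_D$, $i\le n$, that meet $K$ cover $K$ and lie in $O$. Thus the finite unions of sets of the form $s_i+U_D$ form the required countable family.

3. By (b), $\widehat E$ and $\widehat F$ are $\aleph_0$-spaces. Hence the extensions of the operators $E\to F$ form a separable subspace of $C_k(\widehat E,\widehat F)$. A precompact subset of $E$ has compact closure in $\widehat E$, so restriction maps this subspace continuously onto $L_c(E,F)$. ∎

## 3. The closed graph theorem

### 3.1. Σ-webbed spaces

- An LCS $F$ is *Σ-webbed* if its underlying set carries a second countable topology in which every convergent sequence is completing. We call this topology *auxiliary*. It need not be related to the linear structure.

**Example 3.1.** Every quasi-(LB)-space is Σ-webbed. By definition it is covered by an increasing family of Banach discs $A_\alpha$, $\alpha\in\mathbb N^{\mathbb N}$. Choose $\psi(x)$ with $x\in A_{\psi(x)}$. A sequence converging in the topology induced by $\psi$ lies in one disc.

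**Properties of Σ-webbed spaces:**

$1^\circ$. *Every locally complete countably determined space is Σ-webbed.*

$2^\circ$. *Closed subspaces and continuous linear images of Σ-webbed spaces are Σ-webbed.*

$3^\circ$. *Countable products and countable direct sums of Σ-webbed spaces are Σ-webbed.*

$4^\circ$. *If $E$ and $F$ are countably determined and $F$ is locally complete, then $L_b(E,F)$ is Σ-webbed.*

*Proof.* 1. By Theorem 2.1, $\mathcal B(F)$ has a determining topology. In the topology induced by $x\mapsto\{x\}$, convergent sequences are bounded and hence completing.

2. For a closed subspace, restrict the auxiliary topology. For a continuous linear surjection $F\to G$, give $G$ the topology induced by any set-theoretic section $G\to F$.

3. For a product, take the product of the auxiliary topologies. For $\bigoplus_nF_n$, put $G_0=\varnothing$ and $G_n=F_1\times\dots\times F_n$. Take the disjoint sum of the auxiliary topologies on the sets $G_n\setminus G_{n-1}$. After finitely many terms, a convergent sequence lies in one $G_n$ and converges there.

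4. An operator $T$ defines the element $q\mapsto q\circ T$ of $\operatorname{Mon}(\mathcal S(F),\mathcal S(E))$. Take the induced topology, and let $T_k\to T$ in it. By (1.1), for each $q\in\mathcal S(F)$ there is $p\in\mathcal S(E)$ with $q\circ T_k\le p$ for all $k$.

Let $c\in\ell_1$. Since $F$ is locally complete, $Sx=\sum_kc_kT_kx$ exists for each $x$. Moreover,

$$q\Big(Sx-\sum_{k\le n}c_kT_kx\Big)\le p(x)\sum_{k>n}|c_k|,\qquad n\ge0.$$

So $S$ is continuous, and the series converges to $S$ uniformly on bounded sets. ∎

### 3.2. Maps with closed graph

**Theorem 3.1.** *Let $F$ be Σ-webbed. A linear map $T:X\to F$ is continuous in each of the following cases:*

(a) *$X$ is a Baire LCS and the graph of $T$ is closed;*

(b) *$X$ is ultrabornological and the graph of $T$ is sequentially closed.*

*Proof.* In case (b) it is enough to consider Banach spaces $X$. So $X$ is a Baire space in both cases.

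1. Let $\mathcal D$ be a countable base of the auxiliary topology on $F$. The union of those sets $T^{-1}(D)$, $D\in\mathcal D$, that are meagre is meagre. Choose $x_0$ outside this union. Let $D_1\supseteq D_2\supseteq\dots$ be members of $\mathcal D$ forming a base at $Tx_0$.

Each $A_k=T^{-1}(D_k)$ contains $x_0$, and is therefore not meagre. So $\overline{A_k}$ has an interior point, and

$$W_k=\overline{A_k-A_k}$$

is a neighbourhood of zero in $X$. By the choice of the $D_k$,

$$\text{every sequence }(y_k)\text{ with }y_k\in D_k\text{ is completing}.\tag{3.1}$$

It follows that each $q\in\mathcal S(F)$ is bounded on some $D_k$. Otherwise we could choose $y_k\in D_k$ with $q(y_k)>k$.

2. Fix $q\in\mathcal S(F)$. Dropping finitely many $D_k$, we may assume that $q\le m$ on $D_1$. We show that $q(Tx)\le4m$ for all $x\in W_1$, which proves the theorem.

Given $x\in W_1$, choose $u_k\in A_k-A_k$ successively so that the sums $s_n=\sum_{k\le n}2^{1-k}u_k$ satisfy

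$$x-s_n\in2^{-n}W_{n+1}.\tag{3.2}$$

This is possible because $x-s_{n-1}$ lies in the closure of $2^{1-n}(A_n-A_n)$, while $2^{-n}W_{n+1}$ is a neighbourhood of zero. In case (b) we also arrange that $\|x-s_n\|\le2^{-n}$.

Write $Tu_k=y_k-y_k'$ with $y_k,y_k'\in D_k$. By (3.1), the limit

$$y=\lim_nTs_n=\sum_k2^{1-k}(y_k-y_k')$$

exists in $F$, and $q(y)\le4m$. It remains to show that $y=Tx$.

3. In case (b) we have $s_n\to x$ and $Ts_n\to y$, so $y=Tx$.

4. In case (a), let $V$ be a neighbourhood of zero in $X$ and let $q'\in\mathcal S(F)$. There is $m'$ with $q'\le m'$ on $D_{n+1}$ for all large $n$. By (3.2) there is $u\in A_{n+1}-A_{n+1}$ such that $z=s_n+2^{-n}u$ satisfies $x-z\in V$. Then

$$q'(y-Tz)\le q'(y-Ts_n)+2^{1-n}m',$$

which is less than 1 for large $n$. Thus $(x,y)$ lies in the closure of the graph, and $y=Tx$. ∎

**Corollary 3.2.** *A continuous linear map of a Σ-webbed space onto an ultrabornological or Baire LCS is open.*

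*Proof.* The quotient by the kernel is Σ-webbed. The inverse of the induced continuous bijection has closed graph. ∎

### 3.3. The main theorem

- Denote by $\mathfrak K$ the class of all LCS that are both countably determined and Σ-webbed.

**Theorem 3.3.** *The class $\mathfrak K$ contains all Fréchet spaces and has the following properties.*

(a) *It is stable under closed subspaces, Hausdorff quotients, countable products and countable direct sums.*

(b) *If $E,F\in\mathfrak K$, then $\widehat E$, $E'_b$, $E\widehat\otimes_\pi F$ and $E\widehat\otimes_\varepsilon F$ belong to $\mathfrak K$.*

(c) *If $E,F\in\mathfrak K$ and $F$ is locally complete, then $L_b(E,F)\in\mathfrak K$. If in addition $E$ is separable, then $L_c(E,F)\in\mathfrak K$.*

(d) *Every $F\in\mathfrak K$ has the closed graph property, and every continuous linear map of $F$ onto an ultrabornological space is open.*

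*Proof.* All spaces in (a)–(c), and all Fréchet spaces, are countably determined by Section 2. It remains to see that they are Σ-webbed, for which we use the properties in Section 3.1.

Fréchet spaces, completions and completed tensor products are complete, so $1^\circ$ applies. Part (a) follows from $2^\circ$ and $3^\circ$. The spaces $E'_b=L_b(E,\mathbb K)$ and $L_b(E,F)$ are covered by $4^\circ$. The space $L_c(E,F)$ is a continuous linear image of $L_b(E,F)$.

Part (d) is Theorem 3.1 and Corollary 3.2. ∎

**Corollary 3.4.** *The completion of every (LF)-space has the closed graph property. The same is true of the completion and the strong dual of every subspace of an (LF)-space.*

*Proof.* An (LF)-space is a quotient of a countable direct sum of Fréchet spaces. So it and its subspaces are countably determined. Apply $1^\circ$ and $4^\circ$ of Section 3.1, and Theorem 3.1. ∎

### 3.4. Two closed categories

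**Convenient spaces.** By [8], [11], the locally complete bornological spaces form a closed symmetric monoidal category with limits and colimits. Its internal Hom is $L_b(E,F)_{\rm bor}$, and its tensor product is the local completion of $E\otimes_bF$. Limits are locally convex limits with the associated bornological topology. Colimits are local completions of Hausdorff locally convex colimits.

**Theorem 3.5.** *The locally complete bornological countably determined spaces form a closed symmetric monoidal category with countable limits and colimits, containing all Fréchet spaces. Every linear map with closed graph between two of its objects is continuous, and every surjective morphism is open.*

*Proof.* The local completion is a subspace of the completion. So each construction just listed, applied to countably many spaces, is a composition of operations from Section 2.1. Every object is ultrabornological and Σ-webbed, and Theorem 3.1 and Corollary 3.2 apply. ∎

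**Stereotype spaces.** Let $\mathbb K=\mathbb C$ and $X^\star=L_c(X,\mathbb C)$. The space $X$ is *stereotype* if the natural map $X\to X^{\star\star}$ is an isomorphism. We need the following results of S. S. Akbarov [1], [2] on the pseudocompletion $X^\triangledown$ and the pseudosaturation $X^\vartriangle$.

(i) Fréchet spaces are stereotype. Stereotype spaces are pseudocomplete, that is, their closed precompact sets are compact. The map $X\to X^\triangledown$ is a dense topological embedding.

(ii) If $X$ is pseudocomplete, then $X^\vartriangle$ is stereotype and $(X^\vartriangle)^\star\cong(X^\star)^\triangledown$.

(iii) For stereotype $X,Y$ the space $L_c(X,Y)$ is pseudocomplete. The internal Hom and the two tensor products are

$$Y\oslash X=L_c(X,Y)^\vartriangle,\qquad X\circledast Y=(X^\star\oslash Y)^\star,\qquad X\odot Y=Y\oslash X^\star.$$

(iv) The nodal coimage of a morphism $\varphi:X\to Y$ is the last term of a transfinite chain starting at $X$. A successor term is the pseudocompletion of a Hausdorff quotient of the previous term. A limit term is the pseudocompletion of the Hausdorff locally convex inductive limit. The nodal image satisfies $(\operatorname{Im}_\infty\varphi)^\star=\operatorname{Coim}_\infty\varphi^\star$.

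**Theorem 3.6.** *The separable countably determined stereotype spaces have the closed graph property. They include the separable Fréchet spaces, and their class is stable under $\star$, $\oslash$, $\circledast$, $\odot$, nodal coimages and nodal images.*

*Proof.* 1. A pseudocomplete space is sequentially complete, and hence locally complete. So these spaces are Σ-webbed, and Theorem 3.1 applies.

2. By Theorem 2.2 and (i), the operations $L_c$ and $\triangledown$ preserve the class of separable countably determined spaces. By (ii), so does $\vartriangle$ on pseudocomplete spaces, since $X^\vartriangle\cong((X^\star)^\triangledown)^\star$. Now use (iii).

3. Say that a continuous linear map $\rho:X\to Z$ *reflects bounds* if it has dense range and a sequence $(q_k)$ in $\mathcal S(Z)$ is majorized whenever $(q_k\circ\rho)$ is majorized in $\mathcal S(X)$. If $X$ is separable and countably determined, then so is such a $Z$: use the topology induced by $q\mapsto q\circ\rho$.

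Quotient maps and dense embeddings reflect bounds, and so do compositions of maps that reflect bounds. The property also passes to the inductive limit of a chain. Indeed, $\sup_kq_k$ is then a continuous seminorm on each term of the chain, and hence on the limit.

By transfinite induction, $X\to\operatorname{Coim}_\infty\varphi$ reflects bounds. Nodal images follow by duality from (iv). ∎

## 4. Spaces without webs

For $s\in\mathbb N^n$ let $[s]\subseteq\mathbb N^{\mathbb N}$ be the cylinder of length $n$ consisting of the sequences that begin with $s$. We write $\alpha|k$ for the first $k$ terms of $\alpha$.

### 4.1. The completion of an (LF)-space

**Theorem 4.1.** *The space $C_k(\mathbb N^{\mathbb N})$ is both the completion and the local completion of an (LF)-space.*

*Proof.* 1. For $n\ge0$, let $E_n$ consist of the continuous functions that are bounded on every cylinder of length $n$. It is the Fréchet space

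$$E_n=\prod_{s\in\mathbb N^n}C_b([s]).$$

The inclusions $E_n\to E_{n+1}$ are continuous. So are the inclusions $E_n\to C_k(\mathbb N^{\mathbb N})$, because a compact set meets only finitely many cylinders of length $n$. Let $E$ be the (LF)-space $\varinjlim E_n$. We show that its topology is the compact-open topology.

2. Let $q\in\mathcal S(E)$. For each $n$ there are a constant $c_n$ and a finite union $O_n$ of cylinders of length $n$ such that

$$q(f)\le c_n\sup_{O_n}|f|,\qquad f\in E_n.$$

We take $O_0=\mathbb N^{\mathbb N}$.

If $f\in E$ vanishes on $O_n$, then $q(f)=0$. To see this, take $m\ge n$ with $f\in E_m$. Then $f$ is a limit in $E_m$ of functions $f1_A$, where $A$ is a finite union of cylinders of length $m$. These functions are bounded, so they belong to $E_n$, and they vanish on $O_n$.

3. Put $V_n=O_0\cap\dots\cap O_n$ and $K=\bigcap_nV_n$. For $f\in E$,

$$f-f1_{V_n}=\sum_{j=1}^nf1_{V_{j-1}\setminus V_j},$$

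and the $j$-th summand vanishes on $O_j$. If $f\in E_n$, then $f1_{V_n}$ is bounded. Therefore

$$q(f)=q(f1_{V_n})\le c_0\sup_{V_n}|f|\qquad\text{for all large }n.$$

A sequence of points $t_n\in V_n$ takes only finitely many values in each coordinate. So it has a subsequence converging to a point of $K$. Hence $K$ is compact and $\sup_{V_n}|f|\to\sup_K|f|$. We obtain $q(f)\le c_0\sup_K|f|$, so $E$ is a topological subspace of the complete space $C_k(\mathbb N^{\mathbb N})$.

4. For continuous $f$, put $f_j=f\cdot\min(1,2^j/|f|)\in E_0$. Then $|f-f_j|\le2^{-j}|f|^2$. So the sequence $2^j(f_{j+1}-f_j)$ is bounded, and

$$f=f_0+\sum_{j\ge0}(f_{j+1}-f_j).$$

Thus $E$ is dense, and every locally complete subspace containing $E$ contains $f$. ∎

### 4.2. No fixed index space is enough

The next proof is a diagonal argument of the kind used to show that spaces of continuous functions are not analytic (compare [4]).

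**Theorem 4.2.** *Let $\Sigma\subseteq\mathbb N^{\mathbb N}$ be non-empty. Then $C_k(\Sigma)\in\mathfrak K$, but $C_k(\Sigma)$ has no family of subsets $C_s$, indexed by finite sequences, such that*

(a) *every $f\in C_k(\Sigma)$ lies in $\bigcap_kC_{\alpha|k}$ for some $\alpha\in\Sigma$;*

(b) *for every $\alpha\in\Sigma$ there are $\lambda_k>0$ such that $(\lambda_kf_k)$ is bounded whenever $f_k\in C_{\alpha|k}$.*

*Proof.* The space $C_k(\Sigma)$ is complete and countably determined, so it belongs to $\mathfrak K$. Suppose that such a family exists, and put

$$m(s)=\sup\{|f(t)|:\ f\in C_s,\ t\in\Sigma\cap[s]\}.$$

For each $\alpha\in\Sigma$ some $m(\alpha|k)$ is finite. Otherwise we could choose $f_k\in C_{\alpha|k}$ and $t_k\in\Sigma\cap[\alpha|k]$ with $\lambda_k|f_k(t_k)|>k$. This contradicts (b), since $\{\alpha,t_1,t_2,\dots\}$ is compact.

Let $k(\alpha)$ be the least such $k$. The function

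$$g(\alpha)=1+m(\alpha|k(\alpha))$$

is locally constant on $\Sigma$. By (a), there is $\alpha\in\Sigma$ with $g\in C_{\alpha|k(\alpha)}$. Then $g(\alpha)\le m(\alpha|k(\alpha))$, a contradiction. ∎

**Corollary 4.3.** *There is an (LF)-space whose completion is neither webbed nor quasi-Suslin. In particular, this completion is not a Suslin, $K$-Suslin or quasi-(LB)-space.*

*Proof.* Take the space of Theorem 4.1, and apply Theorem 4.2 with $\Sigma=\mathbb N^{\mathbb N}$. A web satisfies (a) and (b) by definition.

A quasi-Suslin space is covered by sets $h(\alpha)$, $\alpha\in\mathbb N^{\mathbb N}$, such that $(f_k)$ has a cluster point whenever $f_k\in h(\alpha_k)$ and $(\alpha_k)$ converges. This applies to all subsequences, so $(f_k)$ is bounded. Hence the sets $C_s=\bigcup_{\alpha\in[s]}h(\alpha)$ satisfy (a) and (b) with $\lambda_k=1$. ∎

**Remark 4.1.** Pták's closed graph theorem does not cover Corollary 3.4 either. The complete (LF)-space $\mathcal D(\mathbb R)$ is already not $B_r$-complete [20].

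### 4.3. An operation that cannot be added

**Proposition 4.4.** *Suppose that an isomorphism-closed class contains the Banach spaces and is stable under closed subspaces, completions and $(E,F)\mapsto L_s(E,F)$. Then it contains a space without the closed graph property.*

*Proof.* Every complete LCS is isomorphic to a closed subspace of a power $Z^I$ of some Banach space $Z$. The completion of $L_s(\ell_1(I),Z)$ is the space of all linear maps $\ell_1(I)\to Z$. This is $Z^H$ for a Hamel basis $H$ containing the unit vectors, and it contains $Z^I$ as a closed subspace. So the class contains all complete LCS.

Let $X$ be an infinite-dimensional Banach space, and let $F$ be $X$ with the finest locally convex topology. Then $F$ is complete, and the identity $X\to F$ has closed graph but is discontinuous. ∎
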